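\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\noindent{\sf\Large\bf Superintegrability on Two Angular Momentum Levels:\\[5pt]
the Manev Problem, its Relatives and their Real Form Dynamics}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Manev model has Ermanno--Bernoulli invariants on individual level sets of the angular momentum. We show that two such levels suffice to determine which central fields share this property. For a real analytic potential the frequencies on the two levels obey a sharp inequality, with equality only for the Manev model. If the inequality is strict, the potential is of oscillator or H\'enon type unless it oscillates infinitely often about an isochrone potential at the centre, and this exception does occur. For invariants polynomial in the momenta, of any degree, we obtain a complete local classification which also covers the real form dynamics.
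\end{abstract}

\section{Introduction}

Orbits which fail to close may still all miss by the same angle. Newton knew how to arrange this: an inverse-cube force added to gravity makes the Kepler ellipses revolve by an amount which depends on the angular momentum alone. The resulting potential $-A/r-B/r^2$ now bears Manev's name.

Gerdjikov, Kyuldjiev, Marmo and Vilasi \cite{GKMV} expressed this fact through conserved quantities. They found analogues of the Laplace--Runge--Lenz vector on the level sets $L=\ell$ of the angular momentum. For bounded motion these are single-valued when $\sqrt{1-2B/\ell^2}$ is rational, while the real form dynamics needs no such condition. The symmetry algebras were developed in \cite{K06,K07}. The authors of \cite{GKMV} regard the model as exceptional among central fields, but they prove no converse.

The published converses known to us assume a continuum of levels. Bertrand's theorem \cite{Bertrand,OR} asks that all bounded orbits close. H\'enon's theorem \cite{Henon,SPD,RP,SV} asks that the apsidal angle be independent of the energy for every $\ell$, and yields the isochrone potentials. Neither applies when extra invariants are given only on isolated levels.

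Here we assume just two levels. Let an analytic potential have closed bounded orbits for $0<\ell_1<\ell_2$, with $\nu_1$ and $\nu_2$ radial oscillations per revolution. We prove that
\[
\ell_2^2(\nu_2^2-1)\ \ge\ \ell_1^2(\nu_1^2-1),
\]
and that \emph{equality holds only for the Manev model}. Under a mild condition at the centre, the only other solutions are the oscillator and H\'enon's potential, each with a $1/r^2$ term added (Theorem~\ref{main}). Neither this condition nor the second level can be dropped. For invariants polynomial in the momenta we need no bounded orbits and no condition at the centre (Theorem~\ref{poly}). This settles the classification of central fields with such invariants, in both real forms.

The idea of reflecting alternately in two families of chords while tracking an area comes from point X-ray problems \cite{Falconer,Gardner}. The polynomial part uses the one-dimensional ladder and Heisenberg algebras studied in \cite{Marquette,MSW,GKNN,GT}.

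\section{The Central Field Basics}

We consider
\[
H=\frac12\Bigl(p_r^2+\epsilon\frac{L^2}{r^2}\Bigr)+V(r)
\]
with $V$ real analytic. For $\epsilon=1$ this is motion in the Euclidean plane with polar angle $\theta$. For $\epsilon=-1$ it is the real form dynamics of \cite{GKMV}, where $r^2=x^2-y^2$ and $\theta\in\mathbb R$ is the hyperbolic angle. On the set $L=\ell\ne0$, which we call the \emph{level} $\lambda=\epsilon\ell^2$, put
\[
u=1/r,\quad p=-p_r,\quad s=\epsilon\theta/\ell,\quad w(u)=2V(1/u),\quad U=w+\lambda u^2 .
\]
The motion becomes
\begin{equation}\label{binet}
\frac{\rd u}{\rd s}=p,\qquad \frac{\rd p}{\rd s}=-\frac12U'(u),\qquad h:=2H=p^2+U .
\end{equation}

Three families of potentials will appear:
\begin{align*}
\text{(M)}\qquad V&=C-A/r-B/r^2,\\
\text{(O)}\qquad V&=C+Gr^2-B/r^2, && G\ne0,\\
\text{(I)}\qquad V&=C-B/r^2\pm r^{-2}\sqrt{R+Gr^2}, && RG\neq0 .
\end{align*}
We call (I) with the lower sign and $R,G>0$ a \emph{H\'enon potential}. H\'enon's own isochrone has $B=-\sqrt R$.

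A potential belongs to one of these families whenever, in terms of some parameter $z$,
\begin{equation}\label{conic}
u=\alpha z+\beta/z,\qquad w\in\mathrm{span}_{\mathbb C}\{z^2,1,z^{-2}\}.
\end{equation}
This is clear if $\alpha\beta=0$. Otherwise $\alpha z-\beta/z=\sqrt{u^2-4\alpha\beta}$, so $z^{\pm2}$ are linear combinations of $1$, $u^2$ and $u\sqrt{u^2-4\alpha\beta}$. The constants in $V$ are real because $V$ is real and its minimal polynomial is unique.

\section{The Manev Problem Invariants}

For (M) put $\omega^2=\lambda-2B$. If $\omega\ne0$, the invariant of \cite{GKMV} is, up to a constant factor,
\begin{equation}\label{EB}
\mathcal J=\bigl[p-\ri(\omega u-A/\omega)\bigr]\re^{\ri\omega s}.
\end{equation}
If $\omega=0$ it is replaced by $p-As$. We now isolate the property which (\ref{EB}) expresses for bounded orbits.

Let $V$ be analytic on $0<r<\infty$. We call a level \emph{isochronous with frequency $\omega>0$} if $U$ has exactly one critical point, this point is a minimum, and the small oscillations of (\ref{binet}) all have period $2\pi/\omega$. For $\epsilon=1$ there are then $\nu=\omega/|\ell|$ radial oscillations per revolution. Each of the following conditions makes a level isochronous.

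\begin{description}
\item[(i)] The only critical point of $U$ is a minimum, and near it there is a nonzero analytic invariant $f(u,p)\re^{\ri\kappa s}$ with real $\kappa\ne0$. Indeed, the period is analytic in the energy and lies in $2\pi\mathbb Z/\kappa$ wherever $f\neq0$. By Fourier expansion, any single-valued analytic invariant which depends on $\theta$ provides such an $f$.

\item[(ii)] $\epsilon=1$, the level contains a bounded orbit, and each of its orbits which stays bounded in the future is periodic. Indeed, a critical point other than a strict minimum would give a non-periodic orbit bounded in the future, so the critical point is unique. The apsidal angle is continuous and commensurable with $\pi$, hence constant.
\end{description}

On an isochronous level the minimum is non-degenerate, since the period stays bounded. Write $U=m+y^2$, with $m$ the minimal value and $y$ increasing with $u$. Then $u=g(y)$ with $g$ analytic. The classical inversion of the period \cite[\S12]{LL} says that the period is $2\pi/\omega$ if and only if
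\begin{equation}\label{abel}
g(y)-g(-y)=2y/\omega .
\end{equation}

\section{The Two-Level Problem}

\begin{theorem}\label{main}
Let $V$ be real analytic on $0<r<\infty$ and have two isochronous levels $\lambda_1<\lambda_2$ with frequencies $\omega_1,\omega_2$. Then
\begin{equation}\label{ineq}
\omega_2^2-\omega_1^2\ \ge\ \lambda_2-\lambda_1 ,
\end{equation}
with equality if and only if $V$ is a Manev potential. If the inequality is strict, there is a potential $V_0$ of type {\rm(O)} or {\rm(I)} such that either $V=V_0$ or
\begin{equation}\label{osc}
-\infty<\liminf_{r\to0}\frac{V-V_0}{r}<0<\limsup_{r\to0}\frac{V-V_0}{r}<\infty .
\end{equation}
\end{theorem}

The Manev model gives equality because $\omega^2=\lambda-2B$. We prove the rest in five steps. Throughout, $\Delta=\lambda_2-\lambda_1$ and the index $i=1,2$ refers to the level.

\subsection{The Completed Curve}

At the minimum $u_2$ of $U_2$ we have $U_1'<0$, so $u_2<u_1$. Also $\mu:=m_2-m_1=U_1(u_2)-m_1+\Delta u_2^2>0$.

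The function $g_i$ is analytic on an interval $(-b_i',b_i)$ and tends to $\infty$ at $b_i$. Here $b_2=\infty$, since $U_2\ge m_1+\Delta u^2$. Moreover $b_i'\le b_i$, for otherwise (\ref{abel}) would keep $g_i$ bounded near $b_i$. Hence (\ref{abel}) continues $g_i$ analytically to $(-b_i,b_i)$. Consider the curve
\[
y\mapsto (u,w)=\bigl(g_i(y),\ m_i+y^2-\lambda_ig_i(y)^2\bigr),\qquad |y|<b_i .
\]
It is injective by (\ref{abel}). It is immersed, because $U_i=m_i+y^2$ on it and $g_i'(0)\ne0$. It is proper, because $U_i$ or $u$ tends to infinity at its ends.

For $i=1,2$ we thus get two closed connected analytic curves in the plane which contain the graph of $w$. By analytic continuation they coincide; call this curve $\Gamma$. Both $y_1$ and $y_2$ are increasing global coordinates on $\Gamma$. Its right end is the part of the graph with $u\to\infty$, and
\begin{equation}\label{quadric}
y_2^2+\mu=y_1^2+\Delta u^2 .
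\end{equation}
The curve carries two involutions
\begin{equation}\label{sigma}
\sigma_i:\quad y_i\mapsto-y_i,\qquad u\mapsto u-2y_i/\omega_i ,
\end{equation}
and $T=\sigma_1\sigma_2$ is an increasing homeomorphism of $\Gamma$. For a point $X$ near the right end put $X'=\sigma_2X$, $X^+=TX=\sigma_1X'$ and $v=u(X')$. Values at $X^+$ carry a superscript $+$. All limits below are taken at the right end unless stated otherwise.

\subsection{The Inequality}

Let $x=u/y_1$, $a(x)=\sqrt{1+\Delta x^2}$ and $\phi(x)=x/a(x)$. Near each end $y_1$ and $y_2$ have the same sign, so (\ref{quadric}) gives
\[
y_2^2+\mu=y_1^2a(x)^2,\qquad \phi(x)=\frac{u}{y_2}\Bigl(1+\frac{\mu}{y_2^2}\Bigr)^{-1/2}.
\]
By (\ref{sigma}), the values of $u/y_i$ at two points exchanged by $\sigma_i$ add up to $2/\omega_i$. Applying this to $X$, $X'$ and $X^+$ we find
\begin{align}
\phi(x)+\phi(2/\omega_1-x^+)&=\frac2{\omega_2}\Bigl(1+\frac{\mu}{y_2^2}\Bigr)^{-1/2},\label{rec}\\
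y_1^+\,a(2/\omega_1-x^+)&=y_1\,a(x).\label{growth}
\end{align}
The function $\phi$ increases from $-\Delta^{-1/2}$ to $\Delta^{-1/2}$, and $y_2\to\infty$. So (\ref{rec}) bounds $x^+$ from above, and the positive function $x$ is bounded near the right end. Taking upper and lower limits in (\ref{rec}) shows that $\limsup x$ and $\liminf x$ both solve
\begin{equation}\label{psi}
\psi(x):=\phi(x)+\phi(2/\omega_1-x)=2/\omega_2 .
\end{equation}
Since $\phi'=a^{-3}$, the derivative $\psi'$ has the sign of $1/\omega_1-x$. Thus $\max\psi=2(\omega_1^2+\Delta)^{-1/2}$, and the solvability of (\ref{psi}) proves (\ref{ineq}).

Next, $T$ has no fixed point. If $\sigma_1X=\sigma_2X$, then $v=\pm u$ by (\ref{quadric}). The upper sign gives $y_1=y_2=0$, contrary to $u_1\ne u_2$. The lower sign gives $y_i=\omega_iu$ and $(\omega_2^2-\omega_1^2-\Delta)u^2=-\mu$, contrary to (\ref{ineq}). Let $Z_i$ be the zero of $y_i$. Then $TZ_2=\sigma_1Z_2$ lies to the right of $Z_2$. Hence $T$ moves every point to the right, and all its orbits tend to the right end.

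Suppose $\liminf x<1/\omega_1$. Along a sequence realizing this limit, (\ref{rec}) and (\ref{psi}) give $x^+-x\to0$. Then (\ref{growth}) gives $y_1^+<y_1$, which is impossible. Therefore
\[
x\to x_+,\qquad\text{the unique root of (\ref{psi}) with } x_+\ge1/\omega_1 .
\]
Put $x_-=2/\omega_1-x_+$, $a_\pm=a(x_\pm)$ and $q=a_+/a_-$. By (\ref{growth}), $u^+/u\to q$. If (\ref{ineq}) is an equality, then $x_\pm=1/\omega_1$ and $q=1$. Otherwise $|x_-|<x_+$ and $q>1$.

\subsection{A Comparison Curve and an Area Estimate}

There is an explicit curve $\Gamma_0$ satisfying (\ref{quadric}) and (\ref{sigma}) with the same constants and the same limit $x_+$. If $q=1$, put $\delta=\omega_1^{-2}-\omega_2^{-2}>0$ and $A=\sqrt{\mu/\delta}$, and take
\begin{equation}\label{line}
y_i=\omega_iu-A/\omega_i .
\end{equation}
If $q>1$, take for $z>0$
\begin{equation}\label{hyp}
u=c\,(x_+z-x_-/z),\qquad y_1=c\,(z-1/z),\qquad y_2=c\,(a_+z-a_-/z),
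\end{equation}
where $c>0$ and $2c^2(a_+a_--1-\Delta x_+x_-)=\mu$. The last bracket is positive by the Cauchy--Schwarz inequality. Substitution verifies (\ref{quadric}). It also verifies (\ref{sigma}) for $\sigma_1z=1/z$ and $\sigma_2z=1/(qz)$, because $x_++x_-=2/\omega_1$ and $x_+/a_++x_-/a_-=2/\omega_2$.

On $\Gamma_0$ set $w_0=m_i+y_i^2-\lambda_iu^2$, and let $V_0$ be the corresponding potential near $r=0$. For (\ref{line}) it is a Manev potential. For (\ref{hyp}) it has the form (\ref{conic}). It is of type (O) if $x_-=0$. Otherwise its non-polynomial term is
\begin{equation}\label{radical}
-\tfrac12\bigl(x_-^{-2}-x_+^{-2}\bigr)\,u\sqrt{u^2+4c^2x_+x_-},
\end{equation}
so it is of type (I). In all cases $w_0/u^2$ is analytic in $1/u$ at $0$.

Let $\eta=w-w_0$. We claim that for large $u$
\begin{equation}\label{flux}
\Bigl|\int_u^{u^+}\eta(t)\,\rd t\Bigr|\le \mathrm{const}\cdot\frac{\eta(u)^2}{u}.
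\end{equation}
By (\ref{abel}) the even part of $g_i'$ is $1/\omega_i$. Consequently the integral of $w\,\rd u$ along $\Gamma$ or $\Gamma_0$, between two points exchanged by $\sigma_i$ with abscissas $v$ and $u$, equals
\[
S_i(u,v)=m_i(u-v)+\frac{\omega_i^2}{12}(u-v)^3-\frac{\lambda_i}3(u^3-v^3).
\]
At such a pair, $\partial_uS_i$ and $-\partial_vS_i$ are the values of $w$ at the two points. For fixed $u$, the integral in (\ref{flux}) is therefore
\[
\Phi(v,u^+)=S_1(u^+,v)-S_2(u,v)-\int_u^{u^+}w_0(t)\,\rd t .
\]
Let $(v_0,u_0^+)$ be the pair obtained from the same $u$ on $\Gamma_0$. Both $\Phi$ and its gradient vanish at this pair, and the second derivatives of $\Phi$ are $O(u)$ in the relevant region. On both curves
\[
v=u-2y_2/\omega_2,\qquad y_1^+=\sqrt{y_2^2+\mu-\Delta v^2},\qquad u^+=v+2y_1^+/\omega_1 ,
\]
where $y_2$ and $y_1^+$ are comparable to $u$. The two values of $y_2^2$ differ by $\eta(u)$. Hence $v-v_0$ and $u^+-u_0^+$ are $O(|\eta(u)|/u)$, and Taylor's formula gives (\ref{flux}).

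Below, a \emph{fundamental arc} means an arc $[X_0,TX_0]$ far to the right. Its forward images cover the right end.

\subsection{The Case of Strict Inequality}

Let $q>1$ and $\xi=1/u$. Since $y_2^2=(x^{-2}+\Delta)\xi^{-2}-\mu$, equations (\ref{rec}) and (\ref{growth}) define $x^+$ and $u^+/u$ as analytic functions of $(\xi,x)$ near $(0,x_+)$. At that point $u^+/u=q$ and $\partial x^+/\partial x=\phi'(x_+)/\phi'(x_-)=q^{-3}$. The right end of $\Gamma_0$ is an invariant analytic graph $x=x_0(\xi)$. With $\zeta=x-x_0(\xi)$ we obtain
\begin{equation}\label{node}
\xi^+=\xi\bigl(q^{-1}+O(|\xi|+|\zeta|)\bigr),\qquad \zeta^+=\zeta\bigl(q^{-3}+O(|\xi|+|\zeta|)\bigr).
\end{equation}
So $\xi$ and $\zeta$ decay geometrically along orbits, and $\zeta/\xi^3$ is multiplied at each step by positive factors whose product converges uniformly. Furthermore
\[
u\eta=u^3(x^{-2}-x_0^{-2})=-\bigl(2x_+^{-3}+o(1)\bigr)\,\zeta/\xi^3 .
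\]
It follows that $T$ preserves the sign of $\eta$. It also follows that $(u\eta)(T^nX)$ converges uniformly on a fundamental arc to a continuous function with the sign of $\eta(X)$.

If $\eta$ takes both signs on the arc, we get (\ref{osc}), because $u\eta=2(V-V_0)/r$. Suppose it does not. If $\eta$ had no zero, $|u\eta|$ would be bounded above and away from zero. The left side of (\ref{flux}) would then stay away from zero, as $u^+/u\to q>1$, while the right side tends to zero. So $\eta$ has a zero. Applying (\ref{flux}) there shows that $\eta$ vanishes on an interval, and $V=V_0$ by analyticity.

\subsection{The Case of Equality}

Let $q=1$. The function $k_i=\omega_i^2u-\omega_iy_i$ is invariant under $\sigma_i$, and $\sigma_i$ sends $u$ to $2k_i/\omega_i^2-u$. Since $u/y_i\to1/\omega_i$ at both ends, $k_i=o(|u|)$ there. Now $w_0$ is a polynomial, so $\eta$ is defined on all of $\Gamma$, and
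\begin{equation}\label{eta}
\eta=-(k_i-A)\bigl(2u-(k_i+A)/\omega_i^2\bigr),\qquad i=1,2 .
\end{equation}
Write $k=k_1(X)$, $k'=k_2(X)=k_2(X')$ and $k^+=k_1(X')=k_1(X^+)$. Comparing the two expressions (\ref{eta}) at $X$ and at $X'$ gives
\begin{align*}
k'-A&=(k-A)\Bigl[1-\frac{(k+A)/\omega_1^2-(k'+A)/\omega_2^2}{2u-(k'+A)/\omega_2^2}\Bigr],\\
k^+-A&=(k'-A)\Bigl[1+\frac{(k^++A)/\omega_1^2-(k'+A)/\omega_2^2}{2v-(k^++A)/\omega_1^2}\Bigr],
\end{align*}
with $v=2k'/\omega_2^2-u$. Both brackets tend to $1$. Hence
\[
0<u^+-u=2k^+/\omega_1^2-2k'/\omega_2^2=2\delta A+2(k-A)(\delta+o(1)),
\]
so $k+A>A/2$ far out. Both numerators above are then $(\delta+o(1))(k+A)$, and
\[
k^+-A=(k-A)\bigl[1-(\delta+o(1))(k+A)/u\bigr].
\]
Thus $|k-A|$ does not increase along orbits, and $k$ is bounded. Put $u_{(n)}=u(T^nX)$ for $X$ in a fundamental arc. Then $u_{(n)}=O(n)$, so $\sum1/u_{(n)}$ diverges and $k\to A$. In turn $u_{(n)}\sim2\delta An$. All this is uniform on the arc.

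With $k$ bounded, the same formulae sharpen to
\begin{align*}
k^+\mp A&=(k\mp A)\bigl[1-\delta(k\pm A)/u+O(u^{-2})\bigr],\\
u^+&=u+2\delta k+O(|k-A|/u).
\end{align*}
The quantity $M=u(k^2-A^2)$ therefore satisfies $M^+=M(1+O(u^{-2}))$. So $M(T^nX)$ converges uniformly to a function $M_\infty(X)$, which vanishes only where $k=A$. Substituting $k-A=(M_\infty/(2A)+o(1))/u$ and summing over $n$, we find
\[
u_{(n)}=2\delta An+\Bigl(\frac{M_\infty(X)}{2A^2}+o(1)\Bigr)\log n .
\]
But $T^nX$ lies between $T^nX_0$ and $T^{n+1}X_0$, whose abscissas differ by a bounded amount. Hence $M_\infty$ is constant on the arc. By (\ref{eta}), $\eta\to-M_\infty/A$. The left side of (\ref{flux}) then tends to $2\delta|M_\infty|$ and the right side to zero. Thus $M_\infty=0$, $k\equiv A$ and $V=V_0$. Theorem~\ref{main} is proved.

\subsection{Consequences and Sharpness}

The equality case needs no assumption at the centre. For example, \emph{if an analytic potential has two isochronous Euclidean levels with $\nu_1=\nu_2=1$, it is the Kepler potential up to a constant}.

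The alternative (\ref{osc}) is excluded if $r^2V$ is of class $C^3$ up to $r=0$. Indeed $r^2V_0$ is analytic at $0$, so a bounded quotient $(V-V_0)/r$ has a limit by Taylor's formula. It is also excluded if, near $r=0$, $V$ is built from algebraic operations, real exponentials and logarithms, since $V-V_0$ is then eventually of one sign \cite{Hardy}. In either case $V=V_0$, and (\ref{radical}) must have no branch point at positive $u$. So \emph{under either condition, two isochronous levels force $V$ to be a Manev, an oscillator or a H\'enon potential}.

The H\'enon potentials do not share the unconditional rigidity of the Manev model.

\begin{proposition}\label{flex}
Given two isochronous levels of a H\'enon potential $V_0$, there is a potential $V$, analytic on $0<r<\infty$ and satisfying {\rm(\ref{osc})}, for which these levels are isochronous with the same frequencies.
\end{proposition}

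Here $\Gamma_0$ is (\ref{hyp}) with $x_->0$, so $u$, $y_1$ and $y_2$ all have positive $z$-derivative. Regard (\ref{sigma}) as maps of the hyperboloid (\ref{quadric}), the remaining coordinate being recomputed with the sign it has on $\Gamma_0$. They are analytic wherever the recomputed coordinate is nonzero. Near $Z_i$, the map $\sigma_i$ is a reflection in the curve $y_i=0$, which is transversal to $\Gamma_0$.

Take a thin strip around the arc $[Z_2,Z_1]$ and glue two copies of it at the ends by $\sigma_1$ and $\sigma_2$. We get an analytic annulus with an involution exchanging the copies, in which the arc doubles to an invariant closed curve. Every such manifold has an analytic metric \cite{Grauert}, and averaging makes the metric invariant. A parallel curve at small distance is analytic and invariant. It gives an arc $\gamma\not\subset\Gamma_0$, arbitrarily $C^1$-close to $[Z_2,Z_1]$, which $\sigma_1\gamma$ and $\sigma_2\gamma$ continue analytically.

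Continue $\gamma$ outwards by alternate reflections. The recomputed coordinate does not vanish on the corresponding parts of $\Gamma_0$, so any fixed number of images is analytic and $C^1$-close to $\Gamma_0$. Take enough images to reach $u<0$ on the left and the domain of (\ref{node}) on the right. In that domain, in the coordinates $(\log\xi,\zeta)$, the Jacobian of $T$ is close to a triangular matrix with diagonal $(1,q^{-3})$ and dominant direction $\rd\zeta=0$. All further images are therefore graphs over $\xi$ with $|\xi\,\rd\zeta/\rd\xi|$ small, and on them $y_1,y_2$ have positive $u$-derivative.

The part of the resulting curve with $u>0$ defines an analytic $V\ne V_0$ satisfying (\ref{abel}) on both levels, with unchanged $m_i$ and $\omega_i$. Its comparison potential is $V_0$, so Theorem~\ref{main} gives (\ref{osc}). This proves Proposition~\ref{flex}.

\section{The Polynomial Invariants}

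From now on $V$ need only be analytic on some interval. Let $D=p\,\partial_u-\frac12U'\partial_p$. A \emph{polynomial invariant} on a level is a function $F=\sum_{k\le n}f_k(u,s)p^k$, with smooth complex coefficients on some rectangle, such that $(\partial_s+D)F=0$ and $F$ is not a polynomial in $h$. If $U$ is constant, then $V$ is of type (M) and $p$ is such an invariant. We leave that case aside.

\subsection{One Level}

We first need the one-dimensional normal forms. Low orders are treated in \cite{Marquette,MSW} and Heisenberg-type families in \cite{GKNN,GT}. We include a proof valid for all degrees.

\begin{proposition}\label{one}
A level carries a polynomial invariant if and only if, with distinct $e_j\in\mathbb C$ and $y_j=\sqrt{U-e_j}$, one of the following holds:
\begin{align}
u&=c_0+\omega^{-1}\textstyle\sum_{j=1}^Nn_jy_j, && N\ge1,\quad n_j\in\mathbb Z_{>0},\quad \omega\in\mathbb C\setminus\{0\},\label{lad}\\
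u&=\pi_0(U)+\textstyle\sum_{j=1}^N\pi_j(1/y_j), && N\ge0.\label{hei}
\end{align}
Here $\pi_0$ is a polynomial and $\pi_1,\dots,\pi_N$ are nonzero odd polynomials. In case {\rm(\ref{lad})} an invariant is
\begin{equation}\label{J}
\mathcal J=\re^{\ri\omega s}\prod_j(p-\ri y_j)^{n_j}.
\end{equation}
\end{proposition}

Write a polynomial in $p$ as $P=P_0(u,h)+pP_1(u,h)$. Then
\[
DP=p\,\partial_uP_0+(h-U)\partial_uP_1-\tfrac12U'P_1 .
\]
If $DP=0$, then $P_0$ and $(h-U)P_1^2$ are independent of $u$. The latter vanishes whenever $h$ is a value of $U$, hence identically. So the kernel of $D$ consists of the polynomials in $h$.

The equations for $F$ read $\partial_sf_k+\partial_uf_{k-1}=\frac{k+1}2U'f_{k+1}$. Those with $k\ge1$ express the $f_k$ through the functions $f_k(u_0,s)$ and their $s$-derivatives. The one with $k=0$ is then a family of linear ordinary differential equations with constant coefficients for these $n+1$ functions. If its rank over $\mathbb C(\partial_s)$ is at most $n$, it has a nonzero solution proportional to $\re^{\ri s}$. Otherwise Cramer's rule shows that $F$ is an exponential polynomial in $s$. Inspecting the highest powers of $s$, we obtain in either case a polynomial $P\neq 0$, of degree at most $n$ in $p$, with
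\[
DP=-\ri\omega P,\ \ \omega\ne0,\qquad\text{or}\qquad DP=Q(h),\ \ Q\ne0\ \text{a polynomial}.
\]

In the first case the leading coefficient of $P$ is constant, say $1$, and $D$ annihilates $P(u,p)P(u,-p)$. This product is therefore $\pm\prod(p^2+U-e)$, over a list of constants $e$. On a subinterval, $P$ is then a product of factors $p-\ri y$ with $y^2=U-e$. Since $D(p-\ri y)=-\ri y'(p-\ri y)$, the equation for $P$ reduces to $\omega=\sum y'$. Integration gives (\ref{lad}). The same computation proves that (\ref{J}) is conserved.

In the second case put $\tau=P_1/Q$ and use $U$ as the variable on a subinterval, with a dot for $\partial_U$. Then $(h-U)\dot\tau-\tau/2=\dot u$. Expand $\tau$ in partial fractions in $h$. The coefficients $t_k$ of $(h-e)^{-k}$ and $q_k$ of $h^k$ satisfy, for $k\ge1$,
\[
\partial_U(yt_k)=\dot t_{k+1}/y,\qquad \dot q_{k-1}=U\dot q_k+q_k/2,\qquad y^2=U-e .
\]
By descending induction the $t_k$ are odd polynomials in $1/y$ and the $q_k$ are polynomials in $U$. The remaining equation $\dot u=-U\dot q_0-q_0/2+\sum_e\dot t_1$ gives (\ref{hei}).

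Conversely, at fixed $h$ the integral $\int\rd(U^k)/p$ is a polynomial in $p$ and $h$. The integral $\int\rd(y^{-2k-1})/p$ is a polynomial in $p/y$ divided by $(h-e)^{k+1}$. So under (\ref{hei}), $s-\int\rd u/p$ becomes a polynomial invariant after multiplication by a polynomial in $h$. Proposition~\ref{one} is proved.

For $\epsilon=1$, Fourier expansion in $\theta$ shows that a single-valued polynomial invariant exists exactly when (\ref{lad}) holds with $\omega/\ell\in\mathbb Z$.

\subsection{Two Levels}

\begin{theorem}\label{poly}
If two distinct levels carry polynomial invariants, of any degrees, then $V$ is of type {\rm(M)}, {\rm(O)} or {\rm(I)}. For {\rm(M)} and {\rm(O)} every level carries one. For {\rm(I)} a level carries one if and only if the numbers
\[
\omega_\pm=\bigl(\lambda-2B\pm2\sqrt R\,\bigr)^{1/2}
\]
are nonzero and have a rational ratio.
\end{theorem}

The field $\mathbb K=\mathbb C(u,w)$ does not depend on the level. The extension $\mathbb C(U,y_1,\dots,y_N)$ of $\mathbb C(U)$ has the basis $y_S=\prod_{j\in S}y_j$, and its Galois group consists of the sign changes. No nontrivial sign change fixes (\ref{lad}) or (\ref{hei}), so this extension equals $\mathbb K$. The linear independence of the radicals also shows that the expansion of $u$ in them is unique.

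Under (\ref{hei}) we have $U=O(u)$ at every pole of $u$ in $\mathbb K$. Since $U_2-U_1=\Delta u^2$ with $\Delta\ne0$, the two levels cannot both be of that type. Number them so that the first satisfies (\ref{lad}), which we write as $u=\sum_{j=0}^Nc_jy_j$ with $y_0=1$. All poles of $U_1$ are double.

Suppose the second level has no radical, so that $u=\pi_0(U_2)$ and $\mathbb K=\mathbb C(U_2)$. Then $U_1=U_2-\Delta u^2$ has a pole of order $2\deg\pi_0$. Hence $\pi_0$ is linear and $V$ is of type (M).

Otherwise $\mathbb K$ contains an element $Y$ with $Y^2=U_1+\Delta u^2-e$ for some constant $e$. Each component $R_S(U_1)y_S$ of $Y$ is a signed average of conjugates of $Y$. It is therefore finite for finite $U_1$ and is $O(|U_1|^{1/2})$ at infinity. Its square is a polynomial in $U_1$ of degree at most one, so a nonzero component has $|S|\le1$ and $R_S$ constant. Thus $Y=\sum_{j=0}^Nd_jy_j$. Comparing coefficients in $Y^2-\Delta u^2=U_1-e$ gives
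\[
d_jd_k=\Delta c_jc_k\quad(j\ne k),\qquad \sum_{j\ge1}\bigl(d_j^2-\Delta c_j^2\bigr)=1 .
\]
If three of $c_0,\dots,c_N$ were nonzero, the first relations would give $d_j^2=\Delta c_j^2$ for all $j\ge1$, contradicting the second. Two possibilities remain. If $N=1$, then $U_1$ is quadratic in $u$ and $V$ is of type (M). If $N=2$ and $c_0=0$, put $z=y_1+y_2$. Then $y_1-y_2=(e_2-e_1)/z$, and (\ref{conic}) holds.

It remains to list the levels. For (M) we have (\ref{EB}) or $p-As$. For (O) put $\omega_0^2=\lambda-2B$. If $\omega_0\ne0$, then (\ref{lad}) holds with $y_{1,2}=\omega_0u\pm\sqrt{2G}/u$ and $u=(y_1+y_2)/(2\omega_0)$. If $\omega_0=0$, then $u=\sqrt{2G}/\sqrt{U-2C}$ is of type (\ref{hei}).

For (I) put $u=z+\beta/z$ with $\beta=-G/(4R)$, choosing the branch of $z$ so that $U=\mathrm{const}+\omega_+^2z^2+\omega_-^2\beta^2z^{-2}$. If $\omega_+\omega_-\ne0$, then
\[
y_{1,2}=\omega_+z\pm\omega_-\beta/z,\qquad
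u=\frac12\Bigl(\frac1{\omega_+}+\frac1{\omega_-}\Bigr)y_1+\frac12\Bigl(\frac1{\omega_+}-\frac1{\omega_-}\Bigr)y_2 .
\]
By uniqueness of the expansion, (\ref{hei}) fails, and (\ref{lad}) holds exactly when $\omega_+/\omega_-\in\mathbb Q$. If $\omega_+\omega_-=0$, then $u$ is a combination of $y$ and $1/y$ with both coefficients nonzero, which is of neither type. Theorem~\ref{poly} is proved.

\medskip
In the Euclidean plane, the rationality condition of \cite{GKMV} thus splits in two for the family (I). Put $B_\pm=B\mp\sqrt R$. Single-valued polynomial invariants exist exactly when both numbers $\nu_\pm=\sqrt{1-2B_\pm/\ell^2}$ are nonzero rationals, which forces $R>0$.

If $B_+B_-=0$ this is a single condition, met on a dense set of $\ell^2>\max(0,2B_+,2B_-)$. Otherwise $(\nu_+,\nu_-)$ lies on the nonsingular conic
\[
B_-(1-\nu_+^2)=B_+(1-\nu_-^2),
\]
and $B_+/B_-$ must be rational. When it is, the rational point $(1,1)$ makes the rational points dense on the conic, and the admissible levels are again dense. Hence \emph{a central field has single-valued polynomial invariants for no value of $\ell^2>0$, for exactly one, or for infinitely many}.

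Exactly one value does occur. For $c_0>0$ and $\ell>0$ define $V$ on $0<r<\infty$ by
\[
\frac1r=c_0+\frac{2y+\sqrt{y^2+1}}{\ell},\qquad V=\frac{y^2}2-\frac{\ell^2}{2r^2}.
\]
The level $\ell^2$ is isochronous with $\nu=1/2$. It carries the cubic invariant $\re^{\ri\theta}(p-\ri y)^2(p-\ri\sqrt{y^2+1})$. Here $N=2$ and $c_0\ne0$, so $V$ lies in none of the three families. Since $V$ is algebraic, it does not oscillate at the centre. One level is therefore not enough in either theorem.

\section{Real Form Dynamics}

The proofs of Theorems~\ref{main} and~\ref{poly} do not use the sign of $\lambda$. They hold for the real form dynamics, and also when one level is taken from each real form. For $\epsilon=-1$ the angle is not periodic, so no condition of single-valuedness arises. Theorem~\ref{poly} leaves the following possibilities for the levels $\lambda<0$.

\begin{description}
\item[(a)] For the Manev model and for the family (O), every level carries a polynomial invariant.
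\item[(b)] For the family (I) with $R>0$, the levels which carry one form a countable dense subset of $|\lambda-2B|>2\sqrt R$.
\item[(c)] For the family (I) with $R<0$ there are none, since $\omega_+^2/\omega_-^2$ has modulus one and differs from $1$.
\item[(d)] For every other potential there is at most one such level.
\end{description}

So the invariants found in \cite{GKMV} on all levels of the real form have polynomial counterparts only for the oscillator family. The degree separates these two cases. For an invariant linear in $p$, the proof of Proposition~\ref{one} gives either (\ref{lad}) with $N=1$ or a constant $U'$. Thus such an invariant, on a single level of either real form, already forces the Manev potential.

\section{Conclusions}

The exceptional position of the Manev model now has a precise meaning. Among analytic central fields with two isochronous levels, it is the only one attaining equality in (\ref{ineq}), and no condition at the centre is needed for this. The H\'enon potentials can be deformed while keeping two levels isochronous, but only by oscillations accumulating at the centre. Without such oscillations, two levels give the same conclusion that H\'enon's theorem draws from a continuum of them.

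Theorem~\ref{main} relies on analyticity and on the uniqueness of the circular orbit on each of the two levels. We make no claim for merely smooth potentials or for levels with several wells. The level $L=0$ has been excluded throughout.

\end{document}
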